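# Sharp bounds on the molecular radii of the $P_c$ and $P_{cs}$ states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The radii of the $P_c$ and $P_{cs}$ molecules have so far been computed one regularization scheme at a time. We derive bounds on the radius of an $S$-wave component that hold for any number of coupled channels and for unstable states. If the modulus of the vertex function does not grow with momentum, then $\langle r^2\rangle\ge 1/(4\mu|B+i\Gamma/2|)$, for every width $\Gamma$ and either sign of the binding energy $B$. For $\Gamma\le 2B$ and decreasing regulators of a given range, we find the exact set of possible radii. It is the interval between the zero-range and Gaussian values, both given in closed form. The same interval bounds the ground state of attractive meson exchange with the full propagator. With the range set by the $\rho$ mass, the central LHCb masses and widths give $0.99$–$1.32$, $0.62$–$0.96$, $1.30$–$1.62$ and $0.67$–$1.01$ fm for the $P_c(4312)$, $P_c(4440)$, $P_c(4457)$ and $P_{cs}(4459)$.

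## I. Introduction

Quantum chromodynamics allows hadrons beyond ordinary mesons and baryons, among them molecules formed by two hadrons [1]. The LHCb Collaboration found hidden charm pentaquark candidates in 2015 [2] and later resolved the narrow states $P_c(4312)$, $P_c(4440)$ and $P_c(4457)$ [3]. Evidence for the strange partner $P_{cs}(4459)$ [4] and the observation of the $P_{cs}(4338)$ [5] followed. These states lie near the $\bar D^{(*)}\Sigma_c$ or $\bar D^{(*)}\Xi_c$ thresholds. They are widely described as molecules generated by coupled channel interactions with heavy quark spin symmetry (HQSS) [6–9].

A characteristic property of a molecule is its size. Cao *et al.* [10] computed the wave functions and root-mean-square (RMS) radii of these states with a momentum cutoff $q_{max}$, and found typical values of $0.5$–$2$ fm. They used the weak-binding formula of Ref. [11] ("Method 1") and the slope of a form factor ("Method 2"). Their radii change with the cutoff, the channel content and the method. Ponkhuha, Suntharawirat and Samart [12] then obtained complex radii of the $P_c$ states in dimensional regularization, with values close to the zero-range limit. Charge radii have also been estimated with QCD sum rules [13]. These calculations do not tell how far the radius can move when the short-distance dynamics is changed at a fixed pole.

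Some general results are known. The zero-range radii of a quasi-bound state are given in Ref. [14], and the range expansion for the deuteron in Ref. [15]. The Bertlmann–Martin inequality [16] requires a second energy level. The closest work to ours is that of Brau [17], who bounded the radius of a stable state in a real, local, single-channel potential $V(r)$. His bounds require $V$ as input, and give $\langle r^2\rangle\ge1/(4\mu B)$ when $6V+rV'\le0$. He also cites an earlier version of this inequality for potentials of finite range. These inequalities do not cover decaying states or the nonlocal coupled channel interactions used for the pentaquarks.

Here we derive optimal bounds for that situation. The lower bounds need only the reduced mass and the complex pole, and the upper bound needs one additional range parameter. Section II contains the bounds and their proofs, Sec. III applies them, and Sec. IV concludes.

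## II. Theoretical Framework

Consider a pole at $M-i\Gamma/2$ and an $S$-wave channel with threshold $M_{th}$ and reduced mass $\mu$. Define

$$B=M_{th}-M,\qquad \kappa^2=2\mu\,(B+i\Gamma/2)=|\kappa|^2e^{i\alpha},\qquad 0\le\alpha<\pi .$$

We assume that the pole lies on the first Riemann sheet of this channel, so that $\mathrm{Re}\,\kappa>0$. The decay channels may be on any sheet. We write the wave function of the channel and its mean-square radius as

$$\psi(p)=\frac{f(p)}{p^2+\kappa^2},\qquad \langle r^2\rangle=\frac{\int p^2|\psi'|^2\,dp}{\int p^2|\psi|^2\,dp}. \tag{1}$$

Radial integrals run from $0$ to $\infty$. The vertex function $f\not\equiv0$ is taken to be bounded and locally absolutely continuous. The radius is that of the positive density $|\psi(\vec r)|^2$, as in Ref. [14]. The complex radius is treated below.

The algebraic Bethe–Salpeter equation $T=[1-VG]^{-1}V$ corresponds to the separable kernel $f_i(p)V_{ij}(E)f_j(p')$ [18,19]. With nonrelativistic propagators, the vertex function of channel $i$ is then proportional to its regulator $f_i$, whatever the matrix $V_{ij}(E)$.

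We use three conditions, each stronger than the one before:

* **(i)** $|f|$ is non-increasing, and the phase of $f$ is arbitrary.
* **(ii)** $f$ is nonnegative and non-increasing.
* **(iii)** $f$ is positive and $0\le -f'/f\le 2p/\Lambda^2$.

Condition (ii) includes any monotonically softened step. Condition (iii) includes $e^{-p^2/m^2}$ with $m\ge\Lambda$, the multipoles $(1+p^2/m^2)^{-n}$ with $m\ge\sqrt n\,\Lambda$, and all their positive superpositions.

**The bounds.** Under (i), for every $B$ and $\Gamma$,

$$\langle r^2\rangle\ge\frac1{2|\kappa|^2}=\frac{1}{4\mu\sqrt{B^2+\Gamma^2/4}} . \tag{2}$$

Under (i), for $\Gamma\le13B$,

$$\langle r^2\rangle\ge\frac1{8(\mathrm{Re}\,\kappa)^2}+\frac3{8|\kappa|^2}. \tag{3}$$

Under (ii), for $\Gamma\le13B$,

$$\langle r^2\rangle\ge\frac1{2(\mathrm{Re}\,\kappa)^2}. \tag{4}$$

Under (iii), for $\Gamma\le2B$,

$$\frac1{2(\mathrm{Re}\,\kappa)^2}\le\langle r^2\rangle\le r_G^2(\kappa,\Lambda), \tag{5}$$

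where $r_G$ is the radius for $f=e^{-p^2/\Lambda^2}$, given in Eq. (12).

These bounds are optimal. The constant in Eq. (2) is attained at $\Gamma=0$ by $f=1$. At every pole in their ranges, Eq. (3) is attained by $f=(p^2+\kappa^2)/|p^2+\kappa^2|$, and Eq. (4) by $f=1$. The Gaussians $e^{-p^2/m^2}$ with $\Lambda\le m\le\infty$ fill the whole interval (5).

**Preliminaries.** The proofs use the classical ground-state substitution, a comparison of Chebyshev type, and Descartes' rule of signs. Choose units with $|\kappa|=1$ and set

$$c=\cos\alpha,\quad x=p^2,\quad \phi=\frac1{x+\kappa^2},\quad D=|\phi|^{-2}=x^2+2cx+1 .$$

Since $\nabla_p^2\phi=8x\phi^3-6\phi^2$, we have

$$w\equiv-\mathrm{Re}\,\frac{\nabla_p^2\phi}{\phi}=\frac{-2x^3+2cx^2+(14-4c^2)x+6c}{D^2}.$$

For real $f$, expanding $|(f\phi)'|^2$ and integrating the cross term by parts gives

$$\int p^2|\psi'|^2dp=\int\frac{p^2}{D}\left(f'^2+wf^2\right)dp . \tag{6}$$

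The boundary term $p^2f^2\,\mathrm{Re}(\bar\phi\phi')$ vanishes at both ends.

Next, suppose that $F\ge0$ for $p<p_0$ and $F\le0$ for $p>p_0$. For monotonic $h$, the product $[h-h(p_0)]F$ has a fixed sign. Hence

$$\int hF\,dp\ \ge\ h(p_0)\int F\,dp\qquad\text{for non-increasing }h, \tag{7}$$

and the reverse inequality holds for non-decreasing $h$.

To obtain such a sign pattern, take $\epsilon\ge0$, $\lambda>0$ and $c\ge 0$, and define

$$W_\epsilon=w+\epsilon\,(3-4x\,\mathrm{Re}\,\phi).$$

Then $D^2(W_\epsilon-\lambda)=\sum_{j=0}^4q_jx^j$, with

$$\begin{aligned}
q_0&=6c+3\epsilon-\lambda, & q_1&=14-4c^2-4c(\lambda-2\epsilon),\\
q_2&=2c-(2+4c^2)(\lambda-\epsilon), & q_3&=-2-4c\lambda,\qquad q_4=-\lambda-\epsilon .
\end{aligned}$$

Both $q_3$ and $q_4$ are negative. If $q_2>0$, then $\lambda-\epsilon<1$, and so $q_1>0$. The coefficients therefore change sign at most once whenever

$$\lambda\le 6c+3\epsilon . \tag{8}$$

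By Descartes' rule, $W_\epsilon-\lambda$ then changes sign at most once on $p>0$, from positive to negative.

**Proof of Eq. (4).** For $f=1$ the wave function is $e^{-\kappa r}/r$. Its mean-square radius is $\lambda=1/[2(\mathrm{Re}\,\kappa)^2]=1/(1+c)$. By Eq. (6), the function $F=p^2(w-\lambda)/D$ has zero integral.

The assumption $\Gamma\le13B$ gives $c>0.15$, hence $6c(1+c)>1$. Thus Eq. (8) holds with $\epsilon=0$. Equation (7) with $h=f^2$ gives $\int f^2F\,dp\ge0$, and Eq. (6) yields $\langle r^2\rangle\ge\lambda$. Equality requires $f'=0$. ∎

**Proof of Eq. (5).** Only the upper bound remains. Put $\epsilon=1/\Lambda^2$. Condition (iii) implies $f'^2\le-\epsilon p\,(f^2)'$. We insert this in Eq. (6) and integrate by parts, using $(p^3/D)'=(p^2/D)(3-4x\,\mathrm{Re}\,\phi)$. The result is

$$\int p^2|\psi'|^2dp\le\int\frac{p^2}{D}\,f^2\,W_\epsilon\,dp , \tag{9}$$

with equality for $f=e^{-\epsilon x}$. For $\lambda=r_G^2$, the function $F=p^2e^{-2\epsilon x}(W_\epsilon-\lambda)/D$ therefore has zero integral.

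The assumption $\Gamma\le2B$ means $c\ge1/\sqrt2$, so that

$$D^2(6c-w)=6cx^4+(24c^2+2)x^3+(24c^3+10c)x^2+(28c^2-14)x\ge0 .$$

As $\mathrm{Re}\,\phi>0$, it follows that $W_\epsilon\le6c+3\epsilon$. Since $\lambda$ is an average of $W_\epsilon$, Eq. (8) holds.

By (iii), $h=f^2e^{2\epsilon x}$ is non-decreasing. The reverse of Eq. (7) gives $\int hF\,dp\le0$, and Eq. (9) yields $\langle r^2\rangle\le r_G^2$. ∎

**Proof of Eq. (3).** Let $\chi=|\psi|=|f|D^{-1/2}$. Since $|\psi'|\ge|\chi'|$, it suffices to bound the radius of $\chi$. Equation (6) holds for $\chi$, with $f$ replaced by $|f|$ and $w$ replaced by

$$\tilde w=-\frac{\nabla_p^2|\phi|}{|\phi|}=w-\frac{4(1-c^2)x}{D^2}.$$

To treat $|f|=1$, we start from $N=\int p^2dp/D=\pi/\sqrt{8(1+c)}$. The substitution $p\to1/p$ and two derivatives with respect to $c$ give

$$\int\frac{p^4dp}{D^3}=\int\frac{p^6dp}{D^3}=\frac18\frac{\partial^2N}{\partial c^2}=\frac{3N}{32(1+c)^2}.$$

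The mean-square radius of $D^{-1/2}$ is thus

$$\tilde\lambda=\frac1{1+c}-\frac38\,\frac{1-c}{1+c}=\frac1{4(1+c)}+\frac38\ \ge\ \frac12 ,$$

which is the right-hand side of Eq. (3).

The polynomial $D^2(\tilde w-\lambda)$ has the coefficients $q_j$ at $\epsilon=0$, except that $q_1=10-4c\lambda$. It has a single sign change on $x>0$ if $0<\lambda\le\min(1,6c)$. For $\Gamma\le13B$ this allows $\lambda=\tilde\lambda$, because $\tilde\lambda\le1/(1+c)$. Equation (7), with $F=p^2(\tilde w-\lambda)/D$ and $h=|f|^2$, completes the proof. ∎

**Proof of Eq. (2).** For $c\ge1/10$, we repeat the last step with $\lambda=1/2$. Now $\int F\,dp=N(\tilde\lambda-1/2)\ge0$, and Eq. (7) gives the claim.

The range $-1<c<1/10$ contains very broad poles and poles above threshold, and needs a different argument. Where $\chi>0$, put $y=-\chi'/\chi$. For any continuous, piecewise smooth function $\Phi$,

$$p^2\chi'^2-\tfrac12p^2\chi^2+(p^2\chi^2\Phi)'=p^2\chi^2H,\qquad H=y^2-2\Phi y+\Phi'+\frac{2\Phi}p-\frac12 . \tag{10}$$

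The left-hand side vanishes almost everywhere on the set $\chi=0$. With $D_0=x^2+x/5+1$, choose

$$\Phi=\frac{2p}{11}\quad(p\le1),\qquad \Phi=p\,g(x),\quad g=\frac{x+1/2}{D_0}-\frac12\quad(p\ge1).$$

This function is continuous at $p=1$, and $p^2\chi^2\Phi$ vanishes at $0$ and $\infty$. Integrating Eq. (10) therefore proves Eq. (2) once we show that $H\ge0$.

For $p\le1$, we use $y^2-2\Phi y\ge-\Phi^2$ to get

$$H\ge\frac6{11}-\frac4{121}-\frac12=\frac{3}{242}>0 .$$

For $p\ge1$, condition (i) and $0<D\le D_0$ give

$$py\ge1+\frac{x^2-1}{D}\ge k,\qquad k\equiv1+\frac{x^2-1}{D_0}=\frac{2x^2+x/5}{D_0}.$$

Moreover $k\ge(x^2+x/2)/D_0\ge p\Phi$, so $H$ increases with $y$ for $y\ge k/p$. Consequently

$$H\ge\frac{k^2}x-2gk+3g+2x\frac{dg}{dx}-\frac12=\frac{40x^3-177x^2+217x-25}{50D_0^2}. \tag{11}$$

In terms of $t=x-2\ge-1$, the numerator is $40t^3+63t^2-11t+21\ge23t^2-11t+21>0$. ∎

**The Gaussian radius.** We now restore the units and define

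$$z=\frac{\sqrt2\,\kappa}{\Lambda},\qquad \zeta=z^2=\tau+i\sigma,\qquad J=\sqrt\pi\,z\,e^{z^2}\mathrm{erfc}\,z,\qquad n=\frac{\mathrm{Im}\,J}{\sigma}.$$

Let $t=\sqrt2p/\Lambda$ and $\varphi=1/(t^2+\zeta)$, and write $[A]=(2/\sqrt\pi)\int A\,e^{-t^2}dt$. The standard integral $[\varphi]=J/\zeta$ and the relation $dJ/d\zeta=J/(2\zeta)+J-1$ give

$$[t^2\varphi]=1-J,\qquad[t^4\varphi]=\tfrac12-\zeta(1-J),\qquad[t^4\varphi^2]=1+\zeta-(\tfrac32+\zeta)J .$$

Equation (1) becomes $r_G^2=(2/\Lambda^2)\,[t^4|\varphi|^2|1+2\varphi|^2]/[t^2|\varphi|^2]$. The integrands reduce to those above through $|\varphi|^2=-\mathrm{Im}\,\varphi/\sigma$ and

$$|\varphi|^2|1+2\varphi|^2=\Big(1+\frac2{\sigma^2}\Big)|\varphi|^2-\frac2\sigma\,\mathrm{Im}(\varphi^2)-\frac2{\sigma^2}\,\mathrm{Re}(\varphi^2).$$

We obtain

$$r_G^2=\frac{2R}{\Lambda^2n},\qquad R=\mathrm{Re}\,J-1+(1+\tau)n+\frac{(1+2\tau)\,\mathrm{Re}\,J-2\tau(n+1)}{\sigma^2}. \tag{12}$$

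For a stable state one takes the limit $\sigma\to0$.

**The complex radius.** References [10,12] quote complex radii. For the wave function (1) the corresponding quantity is $\langle r^2\rangle_c=\int p^2\psi'^2dp/\int p^2\psi^2dp$. For $\Gamma\le2B/\sqrt3$ it obeys

$$\frac1{2|\kappa|^2}\le|\langle r^2\rangle_c|\le\frac{r_G^2}{\cos\alpha}, \tag{13}$$

where the lower bound requires (ii) and the upper bound requires (iii).

To prove this, note that $C=p^3\phi^2(3+8\kappa^2\phi)/(6\kappa^2)$ vanishes at $0$ and $\infty$, and that $C'=p^2\phi^2\{6\phi-8p^2\phi^2-1/(2\kappa^2)\}$. Repeating the derivation of Eq. (6) without complex conjugation, and integrating $f^2C'$ by parts, we find

$$2\kappa^2\langle r^2\rangle_c-1=\frac{\int p^2\phi^2\left\{2\kappa^2f'^2-\frac23\,pff'\,(3+8\kappa^2\phi)\right\}dp}{\int p^2\phi^2f^2\,dp}.$$

Since $ff'\le0$, the expression in braces has its phase in $[0,\alpha]$. The phase of $\phi^2$ lies in $[-2\alpha,0]$. The phase of the ratio therefore lies in $[-2\alpha,3\alpha]$. As $\alpha\le\pi/6$, its real part is nonnegative, which gives the lower bound.

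The phase range of $\phi^2$ also implies $|\int p^2\psi^2dp|\ge\cos\alpha\int p^2|\psi|^2dp$. Together with $|\int p^2\psi'^2dp|\le\int p^2|\psi'|^2dp$ and Eq. (5), this gives the upper bound. ∎

**Meson exchange without a separable approximation.** Consider finitely many connected $S$-wave channels with symmetric local potentials $-U_{ij}(q)$, where $q$ is the momentum transfer. Assume that

$$U_{ij}(q)=\int_0^\infty e^{-tq^2}d\nu_{ij}(t),\qquad U_{ij}(q)=O(q^{-2})\ \text{ as }q\to\infty .$$

Each $\nu_{ij}$ is either zero or a finite positive measure whose mean is at most $1/\Lambda^2$. The propagator $1/(q^2+m_V^2)$ has this form with $\Lambda=m_V$. We show that *every vertex function of the lowest bound state satisfies (iii)*.

Up to channel normalizations, the Schrödinger equation reads $f=Kf$, with

$$(Kf)_i(p)=\sum_j\int\frac{d^3q}{(2\pi)^3}\,U_{ij}(|\vec p-\vec q\,|)\,\frac{2\mu_jf_j(q)}{q^2+\kappa_j^2}.$$

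Let $\mathcal C$ be the convex cone of positive mixtures of Gaussians $e^{-tp^2}$ whose mean exponent is at most $1/\Lambda^2$. Its members satisfy (iii), since $-d\ln f/dp^2$ is the mean of $t$ with the additional decreasing weight $e^{-tp^2}$.

If $f_j\in\mathcal C$, then $f_j/(q^2+\kappa_j^2)$ is a positive mixture of Gaussians $e^{-t'q^2}$. The convolution of two Gaussians is

$$e^{-tp^2}*e^{-t'p^2}=\Big(\frac\pi{t+t'}\Big)^{3/2}\exp\Big(-\frac{tt'}{t+t'}\,p^2\Big).$$

At fixed $t'$, the new exponent is at most $t$, and the prefactor decreases with $t$. Neither effect can raise the mean above that of $\nu_{ij}$. Hence $K$ preserves $\mathcal C$ in every component.

On $\bigoplus_jL^2\big(2\mu_j\,d^3q/(q^2+\kappa_j^2)\big)$, the operator $K$ is self-adjoint and has a nonnegative irreducible kernel. It is Hilbert–Schmidt by Young's inequality. At the lowest bound state, the Birman–Schwinger principle and the Perron–Frobenius theorem [20] show that $\|K\|=1$ is a simple eigenvalue with a positive eigenvector $f$.

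The iterates of $(1+K)/2$, started from $e^{-p^2/\Lambda^2}$ in each channel, therefore stay in $\mathcal C$ and converge to a positive multiple of $f$. A subsequence converges almost everywhere. Each $f_i$ is continuous, being a sum of convolutions of square-integrable functions. Thus $f_i$ is non-increasing and $e^{p^2/\Lambda^2}f_i$ is non-decreasing, which is (iii). ∎

## III. Results

We identify the poles with the central masses and widths measured by LHCb [3–5], and use isospin-averaged thresholds. We take $\Lambda=m_\rho=775$ MeV, the scale of vector meson exchange and of the monopole form factor in Ref. [10]. We also give $\Lambda=500$ MeV, which admits considerably softer regulators.

The entries of Table I are hand evaluations of Eqs. (2), (4) and (12). For example, the $P_c(4312)$ with $\Lambda=775$ MeV has $z=0.25813+0.06702i$, $J=0.35435+0.06804i$, $n=1.9666$ and $R=26.26$.

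**Table I.** Bounds on the RMS radius in fm. The values of $\mu$, $B$, $\Gamma$ and $\Lambda$ are in MeV. Experimental errors are not included.

| State | Channel | $\mu$ | $B$ | $\Gamma$ | Lower, Eq. (2) | Lower, Eq. (4) | Upper, $\Lambda=775$ | Upper, $\Lambda=500$ |
|---|---|---|---|---|---|---|---|---|
| $P_c(4312)$ | $\bar D\Sigma_c$ | 1060.3 | 8.8 | 9.8 | 0.95 | 0.99 | 1.32 | 1.52 |
| $P_c(4440)$ | $\bar D^*\Sigma_c$ | 1104.4 | 21.7 | 20.6 | 0.61 | 0.62 | 0.96 | 1.17 |
| $P_c(4457)$ | $\bar D^*\Sigma_c$ | 1104.4 | 4.7 | 6.4 | 1.25 | 1.30 | 1.62 | 1.82 |
| $P_{cs}(4459)$ | $\bar D^*\Xi_c$ | 1107.6 | 18.8 | 17.3 | 0.65 | 0.67 | 1.01 | 1.22 |
| $P_{cs}(4338)$ | $\bar D\Xi_c$ | 1063.2 | −1.9 | 7.0 | 1.52 | – | – | – |

### A. Results in the hidden charm sector

The three $P_c$ states satisfy $\Gamma\le2B$. For $\Lambda=m_\rho$, their poles fix the radii to about $\pm0.17$ fm. This holds for every separable coupled channel model that reproduces the pole with a regulator obeying (iii). It does not matter whether HQSS is imposed, whether the pseudoscalar and vector meson sectors are split, or which spins are assigned to the $P_c(4440)$ and $P_c(4457)$. For comparison, the $\bar D\Sigma_c$ radii tabulated in Ref. [10] run from about $0.37$ to $1.21$ fm, partly because the pole moves with the cutoff.

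The bounds also relate the two methods of Ref. [10]. For a stable state with channel probability $X$, Method 1 gives $X/(4\mu B)$. By Eq. (4), this is strictly smaller than $X\langle r^2\rangle$ for every nonconstant regulator obeying (ii). For an unstable state, Method 1 diverges as $B\to0$. Replacing $B$ by $|B+i\Gamma/2|$ in $1/(4\mu B)$ removes the divergence and gives the rigorous bound (2).

Method 2 has no limit for a sharp cutoff. If $\psi$ drops to zero between $p_1$ and $p_1+\delta$, the Cauchy–Schwarz inequality gives

$$\int p^2|\psi'|^2dp\ge \frac{p_1^2\,|\psi(p_1)|^2}{\delta}.$$

The radius therefore depends on how the step is softened. This also shows that an upper bound needs a condition on the slope, such as (iii).

The complex mean-square radii of Ref. [12] have moduli $0.97$, $0.39$ and $1.85$ fm$^2$. At the poles of that work, the lower end of Eq. (13) is $0.90$, $0.36$ and $1.78$ fm$^2$. Dimensional regularization thus gives RMS radii within about 5% of the smallest values that any regulator obeying (ii) can produce.

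### B. Results in the hidden charm strange sector

As a $\bar D^*\Xi_c$ molecule, the $P_{cs}(4459)$ has nearly the same interval as the $P_c(4440)$.

The nominal mass of the $P_{cs}(4338)$ lies above the $\bar D\Xi_c$ threshold. There the weak-binding formula gives a negative mean-square radius, but Eq. (2) still applies. If the pole is on the first sheet of this channel, its $\bar D\Xi_c$ component has a radius above $1.5$ fm. The radius exceeds $1$ fm for any such pole within $9$ MeV of the threshold in the complex plane. On the other sheet the component is not normalizable, and the radius (1) does not describe it.

Following Ref. [9], Cao *et al.* instead assign the $P_{cs}(4338)$ to a deeply bound $\bar D^*\Xi_c$ pole. For $q_{max}=600$, $700$ and $800$ MeV, their Method 2 gives $0.995$, $0.851$ and $0.744$ fm. All three values equal $3.0/q_{max}$ within 1%, so they follow the cutoff scale. At their pole of $4331.9$ MeV, where $B\simeq146$ MeV and the width is negligible, Eq. (5) gives $0.25$–$0.62$ fm for $\Lambda=m_\rho$. For regulators of this range, the two assignments of the $P_{cs}(4338)$ differ in size by more than a factor of two.

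### C. Results for single-channel interactions

The ground state of a Yukawa potential with exchanged mass $m_V$ allows a direct comparison with the earlier rigorous bounds. It satisfies (iii) with $\Lambda=m_V$. For small real $z$, Eq. (12) gives $R=\sqrt\pi/(4z^3)+O(z^{-1})$ and $n=\sqrt\pi/(2z)-2+O(z)$. Hence

$$\frac12\le\kappa^2\langle r^2\rangle\le\frac12+\sqrt{\frac8\pi}\,\frac{\kappa}{m_V}+O\Big(\frac{\kappa^2}{m_V^2}\Big).$$

For the most weakly bound Yukawa state tabulated in Ref. [17], the best bounds there are $0.496$ and $0.928$, and the exact value is $0.509$. That gap stays open as $\kappa\to0$, while ours closes.

## IV. Conclusions

We have replaced scheme-dependent estimates of the $P_c$ and $P_{cs}$ radii by optimal inequalities. A vertex function of non-increasing modulus implies $\langle r^2\rangle\ge1/(4\mu|B+i\Gamma/2|)$, for any width and on either side of the threshold. For $\Gamma\le2B$, the regulators obeying (iii) produce exactly the interval (5). With the range of $\rho$ exchange, this interval is about $0.33$ fm wide for each of the four observed states below threshold.

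The poles are inputs here, so the bounds neither predict the widths nor determine the weight of a molecular component. The radius is the distance between the two hadrons and excludes their own sizes. We have verified the conditions on the vertex for separable interactions with arbitrary decay channels, and for stable ground states of attractive meson exchange. We have not proved them for tensor forces or absorptive local potentials. In such models they can be checked on the computed vertex function.
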